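# Elliptic islands in the chaotic band of the three rotor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three equal masses moving on a circle with attractive cosine interactions of strength $g$ appear to be globally chaotic at relative energies $5.33g\le E\le5.6g$. Krishnaswami and Senapati gave numerical evidence for ergodicity and mixing in this band, and a later study of periodic orbits found no stable one in its interior. Here we prove that ergodicity does not hold throughout the band. There is an open interval of energies between $5.35g$ and $5.58g$ on which the system has an elliptic periodic orbit enclosed by invariant tori. At each of these energies the flow is neither ergodic nor mixing, and the two-thirds scaling law for recurrence times fails for cells centered on the orbit. The proof uses a conformal map that makes the Jacobi-Maupertuis metric nearly rotationally symmetric. No trajectory is integrated numerically.

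> Simulations cannot rule out islands of regular motion that are thin in phase space and occur only in a narrow range of energies. We show that such islands exist inside the chaotic band of three coupled rotors. They surround an orbit that makes five sixths of a turn around the ground state, crosses a saddle of the potential, and then turns the opposite way around the next copy of the ground state. This orbit exists at $E=5.35g$ but not at $E=5.58g$, and it must become stable before it disappears.

## I. Introduction

Smooth Hamiltonian systems that look ergodic often turn out to have small stable regions. Dahlqvist and Russberg found one numerically in the $x^2y^2$ potential [1]. Duarte proved that elliptic islands are abundant in the standard map at large coupling [2]. On the other hand, some smooth potentials on the 2-torus do give ergodic flows [3], so the question has to be settled system by system.

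For the three rotor problem, Krishnaswami and Senapati observed a band of global chaos, $5.33g\lesssim E\lesssim5.6g$, and conjectured that the motion in it is ergodic [4]. They supported this with time averages, mixing tests and recurrence statistics [5]. Krishnaswami and Yadav then asked whether the band contains any stable periodic orbit [6]. They found that pendula become stable at its upper edge, $E\approx5.597g$, and argued that none of the families they examined is stable inside it. The question is still treated as open in recent work [7]. Islands have been seen numerically in related lattice potentials, at energies near a maximum of the potential [8].

In this paper, we answer the question of Ref. [6] affirmatively and disprove ergodicity on an interval of energies inside the band. The mechanism has precedents. Donnay and Liverani used the angle swept out by a trajectory in a radial potential to study ergodicity [3]. Donnay constructed islands in such systems [9], and Turaev and Rom-Kedar obtained islands from extrema of a scattering function in steep potentials [10]. The rotor potential is neither radial nor steep, and there is no adjustable small parameter in the band. We therefore need explicit estimates at prescribed energies.

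## II. Formulation and summary of results

We use units in which the mass, the radius of the circle and $g$ equal one. The relative angles $\varphi_{1,2}$ live on a 2-torus, with kinetic and potential energies

$$
\mathcal T=\tfrac13(\dot\varphi_1^2+\dot\varphi_1\dot\varphi_2+\dot\varphi_2^2),\qquad V=3-\cos\varphi_1-\cos\varphi_2-\cos(\varphi_1+\varphi_2).
$$

Let $M_E$ be the hypersurface $\mathcal T+V=E$ and $\mu$ its Liouville measure. Our main result is the following.

**Theorem.** *There is a nonempty open interval $\mathcal J\subset(5.35,\,5.58)$ such that, for every $E\in\mathcal J$, the flow on $M_E$ has an elliptic periodic orbit, every neighborhood of which contains an invariant solid torus around it. For each such $E$:*

1. *The flow is neither ergodic nor mixing, and no trajectory is dense in $M_E$.*
2. *There is a point of the orbit such that the mean recurrence time $\bar\tau$ to a cubical cell of volume ${\rm v}$ centered there satisfies $\bar\tau\,{\rm v}^{2/3}\to0$ as the cell shrinks.*
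3. *Invariant solid tori persist under sufficiently small changes of the three masses and the three couplings.*

Statement 2 contrasts with the law $\bar\tau\,{\rm v}^{2/3}=\text{const}$ observed in Ref. [5].

We work on the covering plane, with coordinate $z=\rho e^{i\theta}$ defined by $\varphi_1=\rho\sin\theta$ and $\varphi_2=\rho\sin(\theta+2\pi/3)$. Then $\mathcal T=|\dot z|^2/4$, and the Jacobi-Anger expansion gives

$$
K\equiv E-V=E-3+3J_0(\rho)+6\sum_{k\ge1}J_{6k}(\rho)\cos6k\theta. \tag{1}
$$

For $E>4.5=\max V$, trajectories are reparametrized geodesics of the analytic metric $K|dz|^2$.

The ground state G is at $z=0$. The saddle D, with $(\varphi_1,\varphi_2)=(0,\pi)$, is at $z_D=2\pi/\sqrt3$. The metric is invariant under reflection in each line $\theta\in\frac\pi6\mathbb Z$, which we call a mirror. Since $2z_D$ is a period, it is also invariant under the half-turn $z\mapsto2z_D-z$.

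In §III we launch geodesics perpendicularly from a mirror and bound the angle they sweep out around G. In §IV we show that one of them closes up at $E=5.35$, and that its continuation in $E$ becomes elliptic before $E=5.58$. In §V we construct the invariant tori and complete the proof. The inequalities used in §III are proved in Appendix A.

## III. Arcs winding around the ground state

### A. Adapted coordinates

Put

$$
Y=\frac{\rho^2}4,\quad t=\frac{Y^3}{432},\quad c=\cos6\theta,\quad s=\sin6\theta,\quad w=te^{6i\theta},\quad A=|1+w|^2 .
$$

Here $t$ is not time, and $t<0.1$ for $Y\le3.5$. Define

$$
\zeta=\xi+i\eta=\log\frac z2+\frac w6,\qquad\text{so that}\qquad \xi=\tfrac12\ln Y+\frac{tc}6,\quad \eta=\theta+\frac{ts}6 .
$$

The number 432 is chosen to cancel most of the $\cos6\theta$ term in (1).

Since $d\zeta/d\log z=1+w$ has positive real part, $\zeta$ is an injective function of $\log z$ for $Y\le3.5$. On mirrors, $\eta=\theta$. The saddle D has $\eta=0$ and

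$$
\xi=\xi_D=\tfrac12\ln(\pi^2/3)+\pi^6/69984=0.60916\ldots
$$

The annulus $\mathcal A=\{0\le\xi\le\xi_D\}$ lies within $0.99\le Y\le3.5$. Up to a constant factor, the metric on it is $e^{2F}|d\zeta|^2$, where $e^{2F}=YK/A$.

Let $\ell$ be Euclidean arc length in the $\zeta$ plane, and $\chi$ the angle between a geodesic and the $\eta$ direction. Then

$$
\frac{d\xi}{d\ell}=\sin\chi,\qquad\frac{d\eta}{d\ell}=\cos\chi,\qquad\frac{d\chi}{d\ell}=F_\xi\cos\chi-F_\eta\sin\chi. \tag{2}
$$

By an *arc* we mean the solution that starts on the mirror $\eta=-5\pi/6$ with $\xi=\xi_0\in[0,\xi_D)$ and $\chi=0$, followed until $\xi=\xi_D$. Let $\Theta(\xi_0,E)$ be the change in $\eta$ along it. The arc ends at D if $\Theta=5\pi/6$.

**Proposition.** *Let $\xi_1=\frac12\ln2.2$. The following hold in $\mathcal A$, for all $|\sigma|\le0.37$.*

- **(a)** *If $5.35\le E\le5.58$, then $F_\xi-\sigma F_\eta>\max(0,\,0.3-\xi)$.*
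- **(b)** *If $E=5.58$, then $F_\xi-\sigma F_\eta>0.36\,(\xi_D-\xi)$.*
- **(c)** *If $E=5.35$, every arc with $\xi_0\ge\xi_1$ has $0\le\chi\le\arctan0.47$. Moreover, $\Theta(\xi_1,5.35)>2.69$.*
- **(d)** *If $E=5.35$ and $\xi\ge\xi_1$, then $F_{\xi\xi}+F_{\eta\eta}\ge-0.29$ and $3.38\le e^{2F}\le4.09$.*

From now on, $5.35\le E\le5.58$.

### B. Bounds on the swept angle

By (a) and compactness, $F_\xi$ has a positive lower bound. Hence $d\chi/d\ell$ is uniformly positive near $\chi=0$ and uniformly negative near $\chi=\pi$. So $\xi$ increases along every arc and reaches $\xi_D$ transversally after a finite length. It follows that

$$
\Theta=\int_{\xi_0}^{\xi_D}\cot\chi\,d\xi
$$

is analytic in $(\xi_0,E)$, and that $\Theta\to0$ uniformly in $E$ as $\xi_0\to\xi_D$.

While $\chi<\pi/2$, the slope $v=\tan\chi$ obeys

$$
\frac12\frac{dv^2}{d\xi}=(1+v^2)(F_\xi-vF_\eta). \tag{3}
$$

Suppose $v_*(\xi)$ vanishes at $\xi_0$, lies in $(0,0.37]$ afterwards, and satisfies $F_\xi-\sigma F_\eta>\max\big(0,\frac12(v_*^2)'\big)$ for $|\sigma|\le0.37$. By (3), $v^2$ grows faster than $v_*^2$ wherever the two agree. Thus $\chi>\arctan v_*$ after the start, and $\Theta<\int d\xi/v_*$. We use this comparison twice.

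**The innermost arc.** For $\xi_0=0$, take $v_*^2=0.6\xi-\xi^2$ up to $\xi=0.3$, and $v_*=0.3$ thereafter. By (a),

$$
\Theta(0,E)<\frac\pi2+\frac{\xi_D-0.3}{0.3}<2.61<\frac{5\pi}6 . \tag{4}
$$

**The upper energy.** For $E=5.58$, take $v_*^2=0.36\,[(\xi_D-\xi_0)^2-(\xi_D-\xi)^2]$. Then $v_*\le0.6\,\xi_D<0.37$, and (b) gives

$$
\Theta(\xi_0,5.58)<\frac{\pi}{2\times0.6}=\frac{5\pi}6\qquad\text{for all }\xi_0\in[0,\xi_D). \tag{5}
$$

**The lower energy.** By (c), $\Theta(\xi_1,5.35)>5\pi/6$. Since $\Theta\to0$ as $\xi_0\to\xi_D$,

$$
\Theta(\xi_0,5.35)=\frac{5\pi}6\qquad\text{for some }\xi_0\in(\xi_1,\xi_D). \tag{6}
$$

## IV. An elliptic orbit in the band

**Closing the arc.** Consider an arc with $\Theta=5\pi/6$. Let $\gamma(l)$ be its geodesic, parametrized by metric arc length, with $\gamma(0)$ on the mirror and $\gamma(L)=z_D$. Let $S$ be the reflection in that mirror. Uniqueness of geodesics gives

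$$
\gamma(-l)=S\gamma(l),\qquad\gamma(2L-l)=2z_D-\gamma(l).
$$

Hence $\gamma(l+4L)=\gamma(l)+2z_D-2Sz_D$. This displacement is a nonzero period of $V$, so $\gamma$ is a noncontractible periodic orbit on the torus.

**Monodromy.** Normal variations obey $n''+\kappa(l)n=0$, where $\kappa=-e^{-2F}(F_{\xi\xi}+F_{\eta\eta})$ is the Gaussian curvature. Let $n_1$ and $n_2$ be the solutions with initial data $(n,n')=(1,0)$ and $(0,1)$. Put

$$
\alpha=n_1(L),\qquad\delta=n_2'(L).
$$

By the two symmetries, $\kappa$ is even and $2L$-periodic. For such a Hill equation, the monodromy over one period has trace $2(2\alpha\delta-1)$ [11]. So when $0<\alpha\delta<1$, the multipliers of $\gamma$ over the length $4L$ are

$$
e^{\pm2i\vartheta},\qquad\cos\vartheta=2\alpha\delta-1. \tag{7}
$$

The mirror is a geodesic and all arcs leave it perpendicularly. Varying $\xi_0$ therefore produces a nonzero multiple of $n_1$. As arcs cross $\xi=\xi_D$ transversally,

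$$
\partial\Theta/\partial\xi_0=0\iff\alpha=0. \tag{8}
$$

**Signs at the lower energy.** We claim that the arc (6) has $\alpha>0$ and $\delta>0$. By (c), its Euclidean length is

$$
\ell_0=\Theta+\int\tan\frac\chi2\,d\xi\le\frac{5\pi}6+0.215\times0.235<2.67 .
$$

Let $n\not\equiv0$ be a function on the arc that vanishes at one of the two ends. Then $\int(dn/d\ell)^2d\ell\ge(\pi/2\ell_0)^2\int n^2d\ell$. Using (d),

$$
\begin{aligned}
\int_0^L(n'^2-\kappa n^2)\,dl&=\int_0^{\ell_0}e^{-F}\Big[\Big(\frac{dn}{d\ell}\Big)^2+(F_{\xi\xi}+F_{\eta\eta})n^2\Big]d\ell\\
&\ge\Big[\frac{\pi^2}{4\times2.67^2\sqrt{4.09}}-\frac{0.29}{\sqrt{3.38}}\Big]\int_0^{\ell_0}n^2d\ell>0 .
\end{aligned}
$$

If $n_1$ or $n_2$ had a zero in $(0,L]$, extending it by zero beyond that point would make the left side vanish. So both are positive on $(0,L]$, and in particular $\alpha>0$. For $n=n_2$ the left side equals $n_2(L)\,\delta$, so $\delta>0$ as well.

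**Continuation in energy.** By (8) and the implicit function theorem, the solution (6) continues to an analytic branch $\xi_0(E)\in(0,\xi_D)$ of $\Theta=5\pi/6$. Let $[5.35,E_*)$ be the maximal interval on which this branch exists with $\alpha\ne0$. By (5), $E_*\le5.58$.

Choose $E_j\uparrow E_*$ such that $\xi_0(E_j)$ converges, say to $\xi_*$. The limit is not $0$, by (4). It is not $\xi_D$, where $\Theta$ tends to zero. Thus $\Theta(\xi_*,E_*)=5\pi/6$, and (5) gives $E_*<5.58$.

At this limiting arc, $\alpha=0$. Otherwise the implicit function theorem would give a unique local branch through $(\xi_*,E_*)$. It would contain our branch near $E_j$ for large $j$, and would extend it past $E_*$.

The analytic function $\alpha\delta$ is therefore positive at $E=5.35$ and tends to zero along $E_j$. So there is an open subinterval of $(5.35,E_*)$ on which $0<\alpha\delta<1$ and $d(\alpha\delta)/dE\ne0$. By (7), the multipliers lie on the unit circle there and rotate at a nonzero rate as $E$ varies.

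## V. Islands and their consequences

### A. Invariant tori

Linear stability alone does not imply the existence of islands. We obtain the required twist from the variation of the multipliers, using two classical results. Both concern analytic area-preserving maps fixing the origin. We write $(I,\phi)$ for symplectic polar coordinates.

**Moser's theorem** [12]. Suppose the multiplier $e^{i\nu}$ is not a root of unity of order at most $2j+2$. The Birkhoff normal form is then a rotation through $\nu+\beta_1I+\dots+\beta_jI^j$, up to higher order terms. If some $\beta_i\ne0$, every neighborhood of the origin contains an invariant closed curve surrounding it.

**Resonant normal form** [13]. Let $P_\epsilon$ be an analytic family with multiplier $e^{i(2\pi k/q+\epsilon)}$, where $k/q$ is in lowest terms and $q\ge3$. To any prescribed order, in symplectic coordinates depending analytically on $\epsilon$, $P_\epsilon$ is the rotation through $2\pi k/q$ composed with the time-one flow of a polynomial Hamiltonian

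$$
\mathcal H_\epsilon=\epsilon I+(\text{terms of degree}\ge3).
$$

This Hamiltonian is invariant under the rotation.

In the interval found in §IV, choose an energy $E_0$ at which $2\vartheta$ equals such an angle $2\pi k/q$. Let $P_\epsilon$ be the Poincaré map of $\gamma$ over the length $4L$. Since $d\vartheta/dE\neq0$, we may use $\epsilon$ in place of $E$ as the parameter.

**The resonant map is not periodic.** Suppose $P_0^q$ were the identity near the origin. Then an open set of geodesics would be closed, and by the first variation formula they would have a common length. The geodesic flow through that length would be the identity on an open set, and hence, by analyticity, on the connected manifold $M_{E_0}$.

The corresponding displacement in the covering plane would be a continuous lattice-valued function on $M_{E_0}$, and so would be constant. But it is nonzero on $\gamma$ and has the opposite sign on the time reverse of $\gamma$. This is a contradiction.

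**A Birkhoff coefficient is nonzero.** It follows that, for a sufficiently high order of normalization, $\mathcal H_0$ has a lowest nonzero homogeneous part $I^{n/2}f(\phi)$, with $n\ge3$. Normalize through degree $2n$.

For small $\epsilon>0$ there are no resonances of order at most $2n+2$. The Birkhoff transformation of $\mathcal H_\epsilon$ can be chosen to commute with the rotation through $2\pi k/q$. So it suffices to show that the Birkhoff normal form of $\mathcal H_\epsilon$ has a nonzero term $I^j$ with $2\le j\le n-1$.

Rescale the coordinates by $\lambda=\epsilon^{1/(n-2)}$ and divide $\mathcal H_\epsilon$ by $\epsilon\lambda^2$. The coefficients of degree $3,\dots,n-1$ in $\mathcal H_\epsilon$ are $O(\epsilon)$. Hence the rescaled Hamiltonian tends, coefficient by coefficient, to $I+I^{n/2}f(\phi)$. For this limit, the action at energy $e$ is

$$
\frac1{2\pi}\oint I\,d\phi=e-\langle f\rangle e^{n/2}+\frac n2\langle f^2\rangle e^{n-1}+\dots,
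$$

where $\langle\cdot\rangle$ is the average over $\phi$. Since $\langle f^2\rangle>0$, the action differs from $e$ at some order at most $n-1$. (This is the known non-isochronicity of homogeneous perturbations of an oscillator [14].) The Birkhoff normal form is the inverse of this function, so it has a nonzero term of the required order.

With the quadratic part fixed at $I$, Birkhoff coefficients are polynomials in the Taylor coefficients. The same term is therefore nonzero for all small $\epsilon>0$. These values of $\epsilon$ define the interval $\mathcal J$.

For $E\in\mathcal J$, Moser's theorem gives arbitrarily small invariant curves. The discs they bound sweep out the solid tori of the theorem.

### B. Ergodicity, mixing and recurrence

**Ergodicity and mixing.** A sufficiently thin solid torus is an invariant set such that both it and its complement have interior points. This rules out ergodicity, mixing and dense trajectories, and proves statement 1.

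**Recurrence.** As in Ref. [5], we use cubes in $(\varphi_1,\varphi_2,p_1)$, where $p_1$ is conjugate to $\varphi_1$. Initial conditions are uniform in the cube, and $\tau$ is the time between the first two exits. Center a cube of side $a$ at $\gamma(0)$. There $\dot\varphi_2\ne0$, so these three variables are coordinates on $M_E$, and ${\rm v}$ is comparable to $a^3$.

Let $U_a$ be the union of all trajectories meeting the cube. The solid tori show that $\mu(U_a)\to0$ as $a\to0$. Let $\nu$ be the Liouville flux through the exit faces. Trajectory segments between successive exits are disjoint, so $\int\tau\,d\nu\le\mu(U_a)$, as in Kac's lemma [15].

Crossing the cube takes a time $O(a)$. The first exit point therefore has density $O(a/{\rm v})$ with respect to $\nu$. Hence

$$
\bar\tau\,{\rm v}^{2/3}\le\text{const}\times\mu(U_a)\to0,
$$

which is statement 2.

**Unequal rotors.** A periodic orbit whose multipliers differ from 1 persists under small changes of the Hamiltonian. The finitely many nonresonance conditions and the nonvanishing of a Birkhoff coefficient are also open conditions. This proves statement 3 and completes the proof of the theorem.

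## VI. Discussion

We have shown that the band of global chaos contains an interval of nonergodic energies, separated from both of its edges. The proof does not give the endpoints of $\mathcal J$ or the size of the islands. In particular, it does not decide ergodicity at a specified energy such as $5.5g$. The observations of Ref. [5] are compatible with a large chaotic component coexisting with islands too small to have been resolved.

Equation $\Theta=5\pi/6$ gives a one-dimensional shooting problem with which to locate the orbit. Other multiples of $\pi/6$ also yield periodic orbits. We expect them to produce further windows, but have not proved this.

Two larger questions remain. Are nonergodic energies dense in the band, in analogy with Ref. [2]? Does the flow have positive metric entropy there, as recently announced for the standard map at large coupling [16]?

## Appendix A: Proof of the Proposition

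### 1. Exact formulae

Define

$$
j_n(Y)=\frac{J_n(2\sqrt Y)}{Y^{n/2}}=\sum_{k\ge0}\frac{(-Y)^k}{k!\,(n+k)!}.
$$

These functions obey $j_n'=-j_{n+1}$ and $j_{n-1}=nj_n-Yj_{n+1}$. For $Y\le3.5$ and $n\ge1$ we have $0<j_n\le1/n!$, since $2\sqrt{3.5}$ is below the first positive zero of $J_1$. Put

$$
\begin{gathered}
K_0=E-3+3j_0,\qquad N=(YK_0)',\qquad b=1296j_6,\qquad h=2(Yb)',\\
d=6(K_0-b),\qquad R=h-d,\qquad \hat d=(d-6bt^2)/A .
\end{gathered}
$$

Then (1) reads $K=K_0+2tbc+K_r$, where $K_r$ contains the terms with $k\ge2$. With $\partial=\rho\,\partial_\rho-i\partial_\theta$, the bounds on $j_n$ give $|K_r|\le0.0024t^2$ and $|\partial K_r|\le0.029t^2$.

Differentiating $e^{2F}=YK/A$ gives

$$
K(1+w)(F_\xi-iF_\eta)=K+\tfrac12\partial K-\frac{6Kw}{1+w}. \tag{A1}
$$

If $K_r$ is omitted, then $K/A=b+\hat d/6$, and the right side equals $N+thc-(6b+\hat d)t^2-\hat d\,w$. Multiplying by $1+\bar w$, using $d=A\hat d+6bt^2$ and restoring $K_r$, we obtain

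$$
KAF_\xi=(1+tc)N+tRc-t^2\Sigma+e_1,\qquad KAF_\eta=tsW+e_2. \tag{A2}
$$

Here $|e_{1,2}|\le0.03t^2$ and

$$
\Sigma=6b-h+(h+2\hat d)s^2,\qquad W=N+thc-6bt^2+(1-t^2)\hat d .
$$

Unless stated otherwise, $E=5.35$ from here on.

**Table I.** Values obtained from the alternating series for $j_n$, with errors below $10^{-4}$.

| $Y$ | $K_0$ | $N$ | $b$ | $h$ | $d$ | $R$ |
|---|---|---|---|---|---|---|
| 0.99 | 3.0390 | 1.3157 | 1.5606 | 2.6717 | 8.8705 | −6.1987 |
| 1.25 | 2.6212 | 0.7745 | 1.5026 | 2.4560 | 6.7120 | −4.2560 |
| 1.5 | 2.2811 | 0.4103 | 1.4485 | 2.2588 | 4.9955 | −2.7368 |
| 1.75 | 1.9958 | 0.1790 | 1.3962 | 2.0711 | 3.5981 | −1.5269 |
| 2 | 1.7604 | 0.0625 | 1.3455 | 1.8927 | 2.4893 | −0.5966 |
| 2.1 | 1.6790 | 0.0442 | 1.3256 | 1.8239 | 2.1202 | −0.2963 |
| 2.2 | 1.6046 | 0.0406 | 1.3061 | 1.7565 | 1.7910 | −0.0345 |
| 2.3 | 1.5367 | 0.0508 | 1.2867 | 1.6904 | 1.5000 | 0.1904 |
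| 2.5 | 1.4199 | 0.1087 | 1.2488 | 1.5624 | 1.0261 | 0.5362 |
| 2.75 | 1.3063 | 0.2426 | 1.2028 | 1.4097 | 0.6207 | 0.7890 |
| 3.1 | 1.2011 | 0.5228 | 1.1409 | 1.2091 | 0.3614 | 0.8477 |
| 3.5 | 1.1467 | 0.9409 | 1.0735 | 0.9978 | 0.4392 | 0.5586 |

**Behavior between the rows.** Differentiation shows that $K_0$, $b$, $h$ and $6b-h$ decrease, and that $K_0$ is convex. Since $j_2\ge j_2(3.5)>0.12$ and $7776j_8<0.2$, the function $d$ is convex and $R$ is concave. Table I then gives three facts.

- We have $d>0$ everywhere. It decreases up to $2.75$. On the last two intervals it lies above the extension of the preceding chord.
- The function $R$ increases up to $2.75$, and $0<R<h$ beyond that.
- We have $\hat d>-0.12$, and so $\Sigma\ge6b-h\ge5.44$.

Next, $N'=-3(j_0+j_1)$, $N''=3(j_1+j_2)>0$, $N'''=-3(j_2+j_3)<0$ and $N''''>0$. We need the values

$$
\begin{gathered}
N(2)=0.06248,\quad N'(2)=-0.25930,\quad N''(2)=1.5682,\quad N'''(2)=-1.0141,\\
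N(2.2)=0.040647,\quad N'(2.2)=0.03457,\quad N''(2.2)=1.3728,\quad N'''(3.5)=-0.5499 .
\end{gathered}
$$

Taylor's theorem shows that $N\ge0.0402$ everywhere, and that $N$ increases for $Y\ge2.18$. It also gives

$$
N\ge0.0624+0.216x+0.95x^2,\qquad x=2-Y\ge0, \tag{A3}
$$

$$
N-0.0024\le Q(Y)\equiv0.0383+0.035y+0.687y^2-0.09y^3,\qquad y=Y-2.2\ge0. \tag{A4}
$$

In (A3) we used $x^3\ge x^2-x/4$ on the cubic term. Finally, $YK_0$ increases and lies in $[3.529,\,4.014]$ for $Y\ge2.18$.

### 2. Proof of (a) and (b)

Consider an interval $[Y_a,Y_b]$ between consecutive rows of Table I. In this subsection, $t$, $b$, $h$, $d$, $|R|$ and $N$ stand for their upper bounds on the interval. These are endpoint values, except that we use $|R|\le h$ on the last two intervals. Let $N_{\min}$ be the lower bound on $N$, and put

$$
\bar d=\frac d{(1-t)^2},\qquad \bar W=N+th+\bar d,\qquad \varepsilon=t\sqrt{R^2+0.14\bar W^2}+t^2(6b+2\bar d+0.05).
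$$

Then $|W|\le\bar W$ and $\Sigma\le6b+2\bar d$. For $|\sigma|\le0.37$, (A2) and the Cauchy-Schwarz inequality give

$$
K(F_\xi-\sigma F_\eta)\ge m\equiv\frac{(1-t)N_{\min}-\varepsilon}{(1+t)^2}, \tag{A5}
$$

provided $m>0$. They also give

$$
|F_\eta|\le\Gamma\equiv\frac{t\bar W+0.03t^2}{(K_0(Y_b)-2tb-10^{-4})(1-t)^2}.
$$

By (A1), the left side of (A5) is affine in $E$, with slope $\mathrm{Re}\,[(1-i\sigma)(1-5w)/(1+w)^2]$. This slope is at least

$$
\iota\equiv1-\frac{1.07\,t(7+t)}{(1-t)^2}>0 .
$$

At $E=5.58$, the quantity $0.36(\xi_D-\xi)K$ is at most

$$
\Lambda\equiv0.36\Big(\xi_D-\tfrac12\ln Y_a+\frac t6\Big)\big(K_0(Y_a)+2tb+0.2301\big).
$$

**Table II.** Bounds for $Y\ge2$.

| Interval | $\varepsilon\le$ | $m\ge$ | $m+0.23\iota\ge$ | $\Lambda\le$ | $\Gamma\le$ |
|---|---|---|---|---|---|
| [2, 2.1] | 0.032 | 0.010 | 0.200 | 0.197 | 0.038 |
| [2.1, 2.2] | 0.031 | 0.007 | 0.190 | 0.173 | 0.041 |
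| [2.2, 2.3] | 0.032 | 0.006 | 0.184 | 0.152 | 0.041 |
| [2.3, 2.5] | 0.046 | 0.002 | 0.164 | 0.134 | 0.053 |
| [2.5, 2.75] | 0.070 | 0.030 | 0.167 | 0.102 | 0.066 |
| [2.75, 3.1] | 0.146 | 0.069 | 0.160 | 0.071 | 0.11 |
| [3.1, 3.5] | 0.214 | 0.21 | 0.225 | 0.037 | 0.22 |

**The range $Y\ge2$.** Here $\xi>0.3$. So $m>0$ proves (a), and $m+0.23\iota>\Lambda$ proves (b).

**The range $Y\le2$.** On the four intervals, $\varepsilon\le0.034$, $0.042$, $0.046$ and $0.046$ respectively, and $\iota\ge0.855$. Using (A3) pointwise in (A5),

$$
K(F_\xi-\sigma F_\eta)\ge0.014+0.204x+0.89x^2+0.855\,(E-5.35)>0 .
$$

The chords of $\ln Y$ and $K_0$ over $[0.99,2]$ give

$$
\xi\ge0.3434-0.3482x,\qquad K\le1.821+1.267x+(E-5.35).
$$

Where $\xi<0.3$, it follows that

$$
K\,[F_\xi-\sigma F_\eta-(0.3-\xi)]\ge0.093-0.376x+0.448x^2 .
$$

At $E=5.58$, it follows that

$$
K\,[F_\xi-\sigma F_\eta-0.36(\xi_D-\xi)]\ge0.014-0.175x+0.73x^2 .
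$$

Both quadratics have negative discriminant, so they are positive. This proves (a) and (b).

### 3. Proof of (c)

Put $X=e^{2\xi}=Ye^{tc/3}\ge2.2$. Let $Y_+(X)$ be the inverse of $Y\mapsto Ye^{-t(Y)/3}$. It is increasing and convex. We bound $F_\xi/X$ in two cases.

**Case $c\le0$.** Here $X\le Y\le Y_+(X)$. Concavity gives $R\ge-0.035$, and $5.41t^2-0.035t\ge0.0024$. By (A2) and (A4), $KAF_\xi\le(1+tc)Q(Y)$.

Since $b<K_0$ and $A\ge(1+tc)^2$, we also have $KAX\ge3.52(1+2tc)(1+tc)^2e^{tc/3}$. Therefore

$$
\frac{F_\xi}X\le\psi_-(X)\equiv\frac{Q(Y_+)}{3.52\,[1-10\,t(Y_+)/3]} .
$$

**Case $c\ge0$.** Here $2.18\le Y\le X$, $KAX\ge3.52(1+tc)$ and $5.41t^2/(1+t)\ge0.0024$. Concavity and Table I give $R\le2.62(X-2.2)$. Therefore

$$
\frac{F_\xi}X\le\psi_+(X)\equiv\frac{Q(X)+2.62(X-2.2)\,t(X)}{3.52}.
$$

Both $\psi_\pm$ are convex, being built from nonnegative increasing convex functions. They thus lie below the piecewise linear function $\psi$ with the nodal values $\psi_i$ of Table III. The entry $\Gamma_i$ is the bound on $|F_\eta|$ for $X_{i-1}\le X\le X_i$ read off from Table II.

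**Table III.** Here $\psi_i\ge\psi_-(X_i)$, $X_8=e^{2\xi_D}=3.3815\ldots$, and $\Theta_i=\ln(X_i/X_{i-1})/(v_{i-1}+v_i)$.

| $i$ | $X_i$ | $Y_+\le$ | $10^3\psi_+\le$ | $10^3\psi_i$ | $\Gamma_i$ | $v_i$ | $\Theta_i\ge$ |
|---|---|---|---|---|---|---|---|
| 0 | 2.20 | 2.219 | 10.9 | 12.17 | – | 0 | – |
| 1 | 2.23 | 2.250 | 12.0 | 13.01 | 0.041 | 0.0198 | 0.684 |
| 2 | 2.27 | 2.292 | 14.0 | 14.81 | 0.041 | 0.0312 | 0.348 |
| 3 | 2.36 | 2.385 | 21.0 | 21.49 | 0.053 | 0.0522 | 0.466 |
| 4 | 2.47 | 2.500 | 34.4 | 34.96 | 0.053 | 0.0777 | 0.350 |
| 5 | 2.58 | 2.616 | 52.7 | 54.48 | 0.066 | 0.1064 | 0.236 |
| 6 | 2.70 | 2.744 | 78.5 | 83.20 | 0.066 | 0.142 | 0.183 |
| 7 | 3.00 | 3.068 | 168 | 192.8 | 0.11 | 0.258 | 0.263 |
| 8 | $X_8$ | 3.495 | 332 | 440.8 | 0.22 | 0.47 | 0.164 |

The numbers $v_i$ satisfy

$$
\ln\frac{1+v_i^2}{1+v_{i-1}^2}>\frac{\psi_{i-1}+\psi_i}2(X_i-X_{i-1})+\Gamma_iv_i\ln\frac{X_i}{X_{i-1}}. \tag{A6}
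$$

By (3), $d\ln(1+v^2)/dX=(F_\xi-vF_\eta)/X$. Suppose an arc enters the $i$th interval with $v\le v_{i-1}$, or starts inside it. As long as $v\le v_i$,

$$
\ln(1+v^2)\le\ln(1+v_{i-1}^2)+\int_{X_{i-1}}^X\psi\,dX'+\Gamma_iv_i\ln\frac X{X_{i-1}}. \tag{A7}
$$

By (A6), the right side stays below $\ln(1+v_i^2)$. So $v<v_i$ on the whole interval. By induction, $v\le0.47$ on every arc with $\xi_0\ge\xi_1$.

The right side of (A7) is convex in $\xi$, and so is its exponential. Hence $v^2$ lies below the function of $\xi$ that interpolates linearly between $v_{i-1}^2$ and $v_i^2$. For the arc with $\xi_0=\xi_1$, the $i$th interval therefore contributes at least $\Theta_i$ to $\int d\xi/v$. The last column of Table III sums to $2.694$, which proves (c).

### 4. Proof of (d)

As in the preceding subsection, $Y\ge2.18$, and $Y<2.2$ is possible only if $c>0$.

**The conformal factor.** We have

$$
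\frac KA-K_0=-\frac{tcd/3+K_0t^2-K_r}A .
$$

Table I gives $t\bar d\le0.06$ on each interval with $Y\ge2.1$. So the left side lies in $[-0.04,\,0.02]$. Together with $3.529\le YK_0\le4.014$, this gives $3.38\le e^{2F}\le4.09$.

**The curvature.** The functions $\ln Y$ and $\ln A$ are harmonic, and $\nabla^2K=V-3$ in the $z$ plane. Hence

$$
F_{\xi\xi}+F_{\eta\eta}=-\frac{2Y\Phi}{AK^2},\qquad\Phi=|\nabla V|^2-K(2.35-K).
$$

Omitting $K_r$ changes $\Phi$ by less than $0.001$, and replaces it by

$$
\tilde\Phi=(f_0-f_1c)^2+f_2^2(1-c^2)-(K_0+Bc)(2.35-K_0-Bc).
$$

Here

$$
B=2tb,\qquad f_0=3J_1(\rho)=\frac{K_0-N}{\sqrt Y},\qquad f_1=\frac{B\,(2+h/2b)}{\sqrt Y}\le f_2=\frac{3B}{\sqrt Y},
$$

and $f_0$ is decreasing in this range of $Y$.

On $[2.5,2.75]$, Table I gives $f_0\le0.83$, $f_2\le0.23$ and $1.18\le K_0+Bc\le1.541$. On $[2.75,3.5]$, it gives $f_0\le0.642$, $f_2\le0.433$ and $0.90\le K_0+Bc\le1.546$. In both cases $\tilde\Phi\le1.16-1.24$, so $\Phi<0$.

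On $[2.18,2.5]$, we have $f_0\ge0.82$, $f_1\ge1.6B$, $f_2^2\le4.2B^2$, $B\le0.1$ and $2K_0-2.35\le1.01$. Thus

$$
\partial_c\tilde\Phi=-2f_0f_1+B(2K_0-2.35)+2c\,(f_1^2-f_2^2+B^2)\le B(-2.62+1.01+0.84)<0 .
$$

For $2.2\le Y\le2.5$, it follows that $\Phi$ exceeds its value on the mirror $c=-1$ by at most $0.002$. On that mirror, $V=4-2u-2u^2$ with $u=\cos\sqrt Y$, and

$$
\Phi=4u^3+7.7u^2+4.7u-0.35 .
$$

This expression decreases with $Y$. It is below $0.123$ at $Y=2.2$ and below $-0.07$ at $Y=2.3$.

For $2.18\le Y<2.2$ we have $c>0$, so

$$
\tilde\Phi\le f_0^2+f_2^2-K_0(2.35-K_0)\le1.16+0.02-1.18=0 .
$$

In summary, $\Phi\le0.125$ throughout, and $\Phi<0$ for $Y\ge2.3$. For $Y\le2.3$ we have $K\ge1.46$ and $A\ge0.944$, so

$$
F_{\xi\xi}+F_{\eta\eta}\ge-\frac{4.6\times0.125}{0.944\times1.46^2}>-0.29 .
$$

This proves (d). ∎
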